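\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\title[Finite-index subalgebras and averaging]{On semisimplicity for finite-index vertex operator subalgebras via a single averaging lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}\newtheorem{rema}{Remark}[section]
\newtheorem{exam}[rema]{Example}
\newtheorem{assum}[rema]{Assumption}
\theoremstyle{plain}\newtheorem{theo}[rema]{Theorem}
\newtheorem{lemma}[rema]{Lemma}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tens}{\boxtimes}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $V\subseteq A$ be a conformal inclusion of vertex operator algebras with finite non-zero index in a braided tensor category $\cC$ of $V$-modules. McRae proved that semisimplicity passes from $\cC$ to the category of $A$-modules in $\cC$, and that it passes back when $\cC$ is rigid. We derive both statements, with the same hypotheses, from one Maschke-type lemma. A module for a commutative algebra has two right actions, coming from the braiding and from its inverse. Averaging a section with respect to one action proves the first statement, and averaging the identity map from one action to the other proves the second. The proof assumes nothing about projections onto local modules.
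\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic question about a conformal inclusion $V\subseteq A$ of vertex operator algebras is whether complete reducibility of modules passes from one algebra to the other. The orbifold and coset rationality problems are both of this kind. The question becomes categorical when $A$ lies in a category $\cC$ of $V$-modules with the braided tensor structure of Huang, Lepowsky, and Zhang \cite{HLZ}. By \cite{HKL}, $A$ is then a commutative algebra in $\cC$, with unit $\iota: V\rightarrow A$ and multiplication $\mu: A\tens A\rightarrow A$. Its modules as a vertex operator algebra form the subcategory $\cC_A^0$ of local objects in the category $\cC_A$ of all modules for this commutative algebra.

In this paper, we give a short proof of the following theorem of McRae. As in \cite{McR2}, tensor categories are abelian, and a category is semisimple if all of its surjections split.

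\begin{theo}[{\cite[Theorem 1.1]{McR2}}]\label{thm:main}
Let $V\subseteq A$ be a conformal inclusion of vertex operator algebras. Let $\cC$ be a category of grading-restricted generalized $V$-modules which contains $A$ and carries the braided tensor structure of \cite{HLZ}. Suppose that:
\begin{itemize}
\item The inclusion $\iota$ has a left inverse $\varepsilon: A\rightarrow V$ in $\cC$.
\item The pairing $\varepsilon\circ\mu$, together with some coevaluation $i: V\rightarrow A\tens A$, makes $A$ its own dual in $\cC$.
\item We have $\mu\circ i=[A:V]\,\iota$ for a non-zero scalar $[A:V]\in\CC$.
\end{itemize}
Then:
\begin{enumerate}
\item Semisimplicity of $\cC$ implies semisimplicity of $\cC_A^0$.
\item If $\cC$ is rigid, then semisimplicity of $\cC_A^0$ implies semisimplicity of $\cC$.
\end{enumerate}
\end{theo}

The first assertion goes back to Kirillov and Ostrik \cite[Theorem 3.3]{KO}, and it is proved in \cite{McR2} by averaging a section, as in Maschke's Theorem. The second is harder, because the $A$-module $A\tens W$ induced from a $V$-module $W$ need not be local. The only proof we know in this generality is the original one. It starts from the theorem that a certain endomorphism of each object of $\cC_A$ is $A$-linear and has local image, quoted from \cite[Lemma 4.3]{KO} and \cite[Theorem 3.3]{McR1}. It then proves two more diagrammatic lemmas about this endomorphism, builds a projection functor $\cC_A\rightarrow\cC_A^0$, and checks that induction followed by projection preserves surjections.

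Our observation is that the averaging which proves the first assertion also proves the second. Here is the idea, in informal element notation. An object $X$ of $\cC_A$ has two right actions $x\cdot_+a$ and $x\cdot_-a$, and locality means that they coincide. Let $e'\otimes e''$ stand for $i/[A:V]$, and average the identity map of $X$ from the first action to the second:
\[
\pi(x)=(x\cdot_+e')\cdot_-e''.
\]
Maschke's calculation gives $\pi(x\cdot_+a)=\pi(x)\cdot_-a$. But $\pi$ commutes with the left action, which determines $\cdot_+$, so also $\pi(x\cdot_+a)=\pi(x)\cdot_+a$. \emph{The two actions therefore agree on the image of $\pi$.} This replaces the quoted theorem, and the functor is not needed: the image of $\pi$ on one induced module is enough to finish the proof. The only calculation with braidings that remains is the standard check that $\cdot_\pm$ are bimodule structures. Apart from general facts on abelian and monoidal categories, we quote only the dictionary of \cite{HKL}, which is already needed to state the theorem.

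Several ingredients come from earlier work. From \cite{McR2} we keep the averaging proof of (1) and the outline for (2): induce, split a local module, conclude that $V$ is projective, and apply rigidity. That outline in turn extends an argument of Carnahan and Miyamoto \cite{CM}. The two right actions are due to Pareigis \cite{Pa}, and \cite[Definition 3.12]{DMNO} defines locality by their equality. The link between local modules and bimodules of both chiralities is familiar from $\alpha$-induction; see \cite{BEK} and \cite[Section 5]{FFRS}. The map $\pi$ itself turns out to be the Kirillov--Ostrik projector (Remark \ref{rem:KO}), versions of which appear in \cite{FFRS, McR1} and recently, for twisted modules of separable algebras, in \cite[Section 5]{GRW}. What we contribute is the derivation of the locality of its image, and hence of the whole theorem, from Maschke's lemma.

Some hypotheses of Theorem \ref{thm:main} are now known to be unnecessary under finiteness conditions. A simple $\NN$-graded extension of a strongly rational vertex operator algebra is strongly rational with no assumption on the index \cite[Theorem 1.1]{CMSY}. The module category of a simple $\NN$-graded self-contragredient $C_2$-cofinite vertex operator algebra is always rigid \cite[Theorem 4.5]{McR3}; see also \cite[Section 3]{DJX} for the case that $V$ is projective. These results use deeper tools, and they do not cover Theorem \ref{thm:main}, where $\cC$ is subject to no finiteness condition.

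Section \ref{sec:averaging} proves the averaging lemma and the categorical form of assertion (1). Section \ref{sec:local} proves the categorical form of assertion (2). Section \ref{sec:VOA} specializes both to vertex operator algebras.

\section{Averaging over algebras in braided tensor categories}\label{sec:averaging}

Let $\FF$ be a field and $\cC$ an $\FF$-linear abelian monoidal category with bilinear tensor product $\tens$, unit object $\vac$, and braiding $\cR$. Surjections are epimorphisms. We omit associativity and unit isomorphisms, as Mac Lane's coherence theorem allows, and we write composition as juxtaposition. In a tensor product of morphisms, the name of an object stands for its identity morphism.

Let $(A,\mu,\iota)$ be a unital associative algebra in $\cC$ which is commutative, that is, $\mu\cR_{A,A}=\mu$. We write $\cC_A$ for the category of left $A$-modules $(X,\mu_X)$, and we call its morphisms \emph{$A$-linear}. The full subcategory $\cC_A^0$ consists of the \emph{local} modules, those with $\mu_X\cR_{X,A}\cR_{A,X}=\mu_X$.

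\begin{assum}\label{assum}
There are morphisms $\varepsilon: A\rightarrow\vac$ and $i:\vac\rightarrow A\tens A$ such that:
\begin{enumerate}
\item $\varepsilon\iota=\Id_\vac$.
\item The pairing $\beta=\varepsilon\mu$ satisfies $(A\tens\beta)(i\tens A)=\Id_A=(\beta\tens A)(A\tens i)$.
\item $\mu i=d\,\iota$ for some non-zero $d\in\FF$.
\end{enumerate}
\end{assum}

This assumption is in force throughout Sections \ref{sec:averaging} and \ref{sec:local}. We set $e=d^{-1}i$, so that $\mu e=\iota$. By (2), each of the functors $A\tens\bullet$ and $\bullet\tens A$ is adjoint to itself on both sides, and so is exact. Hence the image and the cokernel in $\cC$ of an $A$-linear morphism are $A$-modules, and the canonical maps are $A$-linear. The goal of this section is:

\begin{theo}\label{thm:up}
If $\cC$ is semisimple, then so are $\cC_A$ and $\cC_A^0$.
\end{theo}

For an $A$-module $X$, define two morphisms $X\tens A\rightarrow X$ by
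\[
\rho_X^+=\mu_X\cR_{X,A},\qquad \rho_X^-=\mu_X\cR_{A,X}^{-1}.
\]
Thus $X$ is local exactly when $\rho_X^+=\rho_X^-$. In particular $A$ is local, with $\rho_A^\pm=\mu$. Since the braiding is natural and invertible, a $\cC$-morphism $g: X\rightarrow Y$ between $A$-modules satisfies, for either choice of sign,
\begin{equation}\label{eqn:linear}
g\text{ is $A$-linear}\quad\Longleftrightarrow\quad g\rho_X^\pm=\rho_Y^\pm(g\tens A).
\end{equation}
The following lemma is standard \cite{Pa}; we include its proof.

\begin{lemma}\label{lem:bimodule}
Each of $\rho=\rho_X^\pm$ is a right action which commutes with the left action:
\[
\rho(\mu_X\tens A)=\mu_X(A\tens\rho),\qquad \rho(\rho\tens A)=\rho(X\tens\mu),\qquad \rho(X\tens\iota)=\Id_X.
\]
\end{lemma}
\begin{proof}
We have $\rho=\mu_Xc_{X,A}$, where $c$ is either $\cR$ or the reverse braiding $c_{U,W}=\cR_{W,U}^{-1}$. In both cases $\mu c_{A,A}=\mu$. Naturality of $c$, the hexagon axioms, and associativity of $\mu_X$ give
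\begin{align*}
\rho(\mu_X\tens A)&=\mu_X(A\tens\mu_X)c_{A\tens X,A}=\mu_X(\mu c_{A,A}\tens X)(A\tens c_{X,A})=\mu_X(A\tens\rho),\\
\rho(\rho\tens A)&=\mu_X(A\tens\rho)(c_{X,A}\tens A)=\mu_X(\mu\tens X)c_{X,A\tens A}=\rho(X\tens\mu),
\end{align*}
where the second line starts by using the first. Also $\rho(X\tens\iota)=\mu_X(\iota\tens X)=\Id_X$.
\end{proof}

Next we check the usual Frobenius identity
\begin{equation}\label{eqn:Frobenius}
(\mu\tens A)(A\tens e)=(A\tens\mu)(e\tens A).
\end{equation}
Put $\delta=(A\tens\mu)(i\tens A)$. Associativity gives $\beta(A\tens\mu)=\beta(\mu\tens A)$, so the two equations in Assumption \ref{assum}(2) yield in turn
\begin{gather*}
\mu=(A\tens\beta)(i\tens\mu)=(A\tens\beta)(A\tens\mu\tens A)(i\tens A\tens A)=(A\tens\beta)(\delta\tens A),\\
(\mu\tens A)(A\tens i)=(A\tens\beta\tens A)(\delta\tens i)=(A\tens\beta\tens A)(A\tens A\tens i)\delta=\delta.
\end{gather*}
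Dividing by $d$ proves \eqref{eqn:Frobenius}.

Now let $X$ and $Y$ be $A$-modules and let $g: X\rightarrow Y$ be any morphism in $\cC$. We define its two \emph{averages} $g^\pm: X\rightarrow Y$ by
\[
g^\pm=\rho_Y^\pm(g\tens A)s,\qquad\text{where}\quad s=(\rho_X^+\tens A)(X\tens e): X\rightarrow X\tens A.
\]
The sign affects only the action on the target.

\begin{lemma}[Averaging]\label{lem:averaging}
The averages have the following properties:
\begin{enumerate}
\item $g^\pm\rho_X^+=\rho_Y^\pm(g^\pm\tens A)$.
\item If $p: Y\rightarrow Z$ is $A$-linear, then $p\,g^\pm=(pg)^\pm$.
\item If $g$ is $A$-linear, then $g^+=g$ and $g^-$ is $A$-linear.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By associativity of $\rho_X^+$ and then \eqref{eqn:Frobenius},
\begin{align*}
s\rho_X^+&=(\rho_X^+\tens A)(\rho_X^+\tens e)=(\rho_X^+\tens A)(X\tens\mu\tens A)(X\tens A\tens e)\\
&=(\rho_X^+\tens A)(X\tens A\tens\mu)(X\tens e\tens A)=(X\tens\mu)(s\tens A).
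\end{align*}
So by associativity of $\rho_Y^\pm$,
\[
g^\pm\rho_X^+=\rho_Y^\pm(Y\tens\mu)(g\tens A\tens A)(s\tens A)=\rho_Y^\pm(g^\pm\tens A).
\]

(2) This is \eqref{eqn:linear} applied to $p$.

(3) By \eqref{eqn:linear}, $g^\pm=g\rho_X^\pm s$. Since $\rho_X^+s=\rho_X^+(X\tens\mu e)=\Id_X$, we get $g^+=g$. Let $A$ act on $X\tens A$ and $X\tens A\tens A$ through the factor $X$. Then $X\tens e$ is $A$-linear, and so are $\rho_X^+\tens A$ and $\rho_X^-$ by the first identity of Lemma \ref{lem:bimodule}. Hence $g^-$ is a composition of $A$-linear morphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:up}]
Let $f: X_1\rightarrow X_2$ be a surjection in $\cC_A$ or in $\cC_A^0$, and let $k: X_2\rightarrow Q$ be its cokernel in $\cC$. Then $k$ is $A$-linear. If $X_2$ is local, so is $Q$, because $\rho_Q^\pm(k\tens A)=k\rho_{X_2}^\pm$ and $k\tens A$ is surjective. In either case $kf=0$ forces $k=0$. Thus $f$ is surjective in $\cC$ and has a section $\sigma$ there.

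The average $\sigma^+$ is $A$-linear by Lemma \ref{lem:averaging}(1) and \eqref{eqn:linear}. By Lemma \ref{lem:averaging}(2) and (3), $f\sigma^+=(f\sigma)^+=\Id_{X_2}$.
\end{proof}

\section{Algebras with semisimple local module categories}\label{sec:local}

In this section, we use the other sign to prove the converse:

\begin{theo}\label{thm:down}
If $\cC$ is rigid and $\cC_A^0$ is semisimple, then $\cC$ is semisimple.
\end{theo}

The key step is to average the identity morphism.

\begin{lemma}\label{lem:local}
For any $A$-module $X$, the image of the $A$-linear morphism $\pi=(\Id_X)^-$ is local.
\end{lemma}
\begin{proof}
The morphism $\pi$ is $A$-linear by Lemma \ref{lem:averaging}(3). So \eqref{eqn:linear} and Lemma \ref{lem:averaging}(1) give
\[
\rho_X^+(\pi\tens A)=\pi\rho_X^+=\rho_X^-(\pi\tens A).
\]
Factor $\pi$ through its image $Y$ as $\pi=uq$, with $q: X\rightarrow Y$ surjective and $u: Y\rightarrow X$ injective. By \eqref{eqn:linear} for $u$, the displayed equation reads $u\rho_Y^+(q\tens A)=u\rho_Y^-(q\tens A)$. Cancelling the injection $u$ and the surjection $q\tens A$ gives $\rho_Y^+=\rho_Y^-$.
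\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:down}]
We first split an arbitrary surjection $f: W\rightarrow\vac$ in $\cC$. Let $X=A\tens W$, with action $\mu\tens W$. Then $p=A\tens f: X\rightarrow A$ is $A$-linear and surjective. Let $\pi=(\Id_X)^-$, and let $u: Y\rightarrow X$ be the inclusion of its image. Since $\rho_A^-=\rho_A^+$, the two averages of $p$ coincide, so Lemma \ref{lem:averaging}(2) and (3) give
\[
p\pi=p^-=p^+=p.
\]
Hence $pu: Y\rightarrow A$ is surjective. It is a morphism in $\cC_A^0$ by Lemma \ref{lem:local}, so it has a section $t: A\rightarrow Y$. Then $(\varepsilon\tens W)ut\iota:\vac\rightarrow W$ is a section of $f$, because
\[
f(\varepsilon\tens W)ut\iota=\varepsilon\,put\,\iota=\varepsilon\iota=\Id_\vac.
\]

Surjections in an abelian category are stable under pullback, so it follows that $\vac$ is projective. We finish in the standard way (compare \cite[Corollary 4.2.13]{EGNO}). For any object $U$, rigidity gives
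\[
\Hom_\cC(U,\bullet)\cong\Hom_\cC(\vac,\bullet\tens U^*).
\]
The functor $\bullet\tens U^*$ has adjoints on both sides, so the right side is a composition of exact functors. Thus every object of $\cC$ is projective, and every surjection splits.
\end{proof}

The remark and example that follow are not needed for Theorem \ref{thm:main}.

\begin{rema}\label{rem:KO}
The morphisms $\pi=(\Id_X)^-$ are natural in $X\in\cC_A$, have local image, and are the identity on local modules. The projectors $\pi'$ of \cite{KO} used in \cite[Section 3]{McR2} have the same three properties. Hence $\pi=\pi'\pi=\pi\pi'=\pi'$.
\end{rema}

\begin{exam}
Let $G$ be a finite abelian group, and let $\cC$ be the category of finite-dimensional $G$-graded vector spaces with a degree-preserving $G$-action. The braiding sends $v\otimes w$ to $(g\cdot w)\otimes v$ when $v$ has degree $g$. Let $A$ be the group algebra, with basis elements $a_g$ of degree $g$ and trivial $G$-action. Take $\varepsilon$ to be the coefficient of $a_1$ and $i=\sum_g a_g\otimes a_{g^{-1}}$, so that $d=\vert G\vert$. The two right actions are
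\[
\rho_X^+(x\otimes a_g)=a_gx,\qquad\rho_X^-(x\otimes a_g)=a_g(g^{-1}\cdot x).
\]
So $X$ is local exactly when $G$ acts trivially, and $\cC_A^0$ is equivalent to the category of finite-dimensional vector spaces. If $\vert G\vert\neq 0$ in $\FF$, then $\pi(x)=\frac{1}{\vert G\vert}\sum_g g\cdot x$ is the projection onto invariants. If $\vert G\vert=0$ in $\FF$, then $\cC$ is not semisimple, although $\cC_A^0$ still is. Thus Theorem \ref{thm:down} needs the condition $d\neq 0$.
\end{exam}

\section{Application to vertex operator algebras}\label{sec:VOA}

It remains to translate the categorical results, using the following theorem of Huang, Kirillov, and Lepowsky; see \cite[Section 3]{CKM} for a detailed account.

\begin{theo}[{\cite[Theorems 3.2 and 3.4]{HKL}}]\label{thm:HKL}
Let $V\subseteq A$ be a conformal inclusion of vertex operator algebras, and let $\cC$ be a category of grading-restricted generalized $V$-modules which contains $A$ and carries the braided tensor structure of \cite{HLZ}.
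\begin{enumerate}
\item The inclusion $\iota: V\rightarrow A$ and the morphism $\mu: A\tens A\rightarrow A$ induced by the vertex operator of $A$ make $A$ a commutative algebra in $\cC$.
\item Passing from a vertex operator $Y_X$ to the induced morphism $\mu_X: A\tens X\rightarrow X$ identifies $\cC_A^0$ with the category of grading-restricted generalized $A$-modules whose underlying $V$-modules lie in $\cC$.
\end{enumerate}
\end{theo}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:HKL}, we are in the setting of Section \ref{sec:averaging} with $\FF=\CC$ and $\vac=V$. The three hypotheses of Theorem \ref{thm:main} are the three parts of Assumption \ref{assum}, with $d=[A:V]$. Assertion (1) is therefore given by Theorem \ref{thm:up}, and assertion (2) by Theorem \ref{thm:down}.
\end{proof}

\begin{rema}
The version of Theorem \ref{thm:main} for vertex operator superalgebras is reduced in \cite[Section 5]{McR2} to the same two categorical statements, for a commutative algebra in the category of parity-graded objects of $\cC$. Theorems \ref{thm:up} and \ref{thm:down} apply to that algebra without change.
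\end{rema}

\begin{thebibliography}{DMNO}

\bibitem[BEK]{BEK}
J. B\"ockenhauer, D. Evans and Y. Kawahigashi, Chiral structure of modular invariants for subfactors, \textit{Comm. Math. Phys.} \textbf{210} (2000), 733--784.

\bibitem[CM]{CM}
S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex operator subalgebras, arXiv:1603.05645.

\bibitem[CKM]{CKM}
T. Creutzig, S. Kanade and R. McRae, Tensor categories for vertex operator superalgebra extensions, \textit{Mem. Amer. Math. Soc.} \textbf{295} (2024), no. 1472.

\bibitem[CMSY]{CMSY}
T. Creutzig, R. McRae, K. Shimizu and H. Yadav, Commutative algebras in Grothendieck-Verdier categories, rigidity, and vertex operator algebras, arXiv:2409.14618.

\bibitem[DMNO]{DMNO}
A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik, The Witt group of non-degenerate braided fusion categories, \textit{J. Reine Angew. Math.} \textbf{677} (2013), 135--177.

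\bibitem[DJX]{DJX}
C. Dong, X. Jiao and F. Xu, On the Haagerup vertex operator algebras, arXiv:2611.04778.

\bibitem[EGNO]{EGNO}
P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \textit{Tensor Categories}, Mathematical Surveys and Monographs \textbf{205}, American Mathematical Society, Providence, RI, 2015.

\bibitem[FFRS]{FFRS}
J. Fr\"ohlich, J. Fuchs, I. Runkel and C. Schweigert, Correspondences of ribbon categories, \textit{Adv. Math.} \textbf{199} (2006), 192--329.

\bibitem[GRW]{GRW}
A. Gainutdinov, I. Runkel and B. Wang, Crossed-module crossed braided categories, arXiv:2609.07626.

\bibitem[HKL]{HKL}
Y.-Z. Huang, A. Kirillov, Jr. and J. Lepowsky, Braided tensor categories and extensions of vertex operator algebras, \textit{Comm. Math. Phys.} \textbf{337} (2015), 1143--1159.

\bibitem[HLZ]{HLZ}
Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor category theory, VIII: Braided tensor category structure on categories of generalized modules for a conformal vertex algebra, arXiv:1110.1931.

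\bibitem[KO]{KO}
A. Kirillov, Jr. and V. Ostrik, On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories, \textit{Adv. Math.} \textbf{171} (2002), 183--227.

\bibitem[McR1]{McR1}
R. McRae, Twisted modules and $G$-equivariantization in logarithmic conformal field theory, \textit{Comm. Math. Phys.} \textbf{383} (2021), 1939--2019.

\bibitem[McR2]{McR2}
R. McRae, On semisimplicity of module categories for finite non-zero index vertex operator subalgebras, arXiv:2103.07657.

\bibitem[McR3]{McR3}
R. McRae, Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras, arXiv:2611.17732.

\bibitem[Pa]{Pa}
B. Pareigis, On braiding and dyslexia, \textit{J. Algebra} \textbf{171} (1995), 413--425.

\end{thebibliography}

\end{document}
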